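\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}

\begin{document}
\title[Steady Euler flows in even dimensions]{On the existence of steady Euler flows in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that on a closed oriented 4-manifold every vector field without zeros is homotopic to a steady solution of the Euler equations for some Riemannian metric. Using a convex suspension, we deduce that non-vanishing steady solutions exist on every even-dimensional oriented open book with zero Euler characteristic, and hence on every closed simply connected manifold whose Euler characteristic and signature vanish.
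\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented manifold and $X$ a smooth vector field without zeros. We call $X$ an {\it Euler field} if for some Riemannian metric $g$ it describes the steady motion of an ideal fluid, that is,
\[\nabla_XX=-\nabla p,\qquad \operatorname{div}X=0\]
for some function $p$. If $\mu$ is the volume form of $g$, $\lambda:=g(X,\cdot)$ and $B:=p+\frac12|X|^2$ is the {\it Bernoulli function}, we have
\begin{equation}
\lambda(X)>0,\qquad i_Xd\lambda=-dB,\qquad L_X\mu=0.
\label{eq:euler}
\end{equation}
Conversely, a vector field which satisfies \eqref{eq:euler} for some 1-form $\lambda$, function $B$ and volume form $\mu$ is an Euler field (cf. \cite{PRT}). One declares $X$ to be orthogonal to $\ker\lambda$ with $|X|^2=\lambda(X)$, and scales the metric on $\ker\lambda$ so that the volume form is $\mu$.

Which manifolds carry an Euler field? The condition $\chi(M)=0$ is obviously necessary, and in odd dimensions there is no obstruction at all. Etnyre and Ghrist \cite{EG} showed that Reeb fields are Euler fields, which takes care of dimension three. Cardona \cite{Ca} proved that in any odd dimension every homotopy class of non-vanishing vector fields contains an Euler field (see also \cite{HW}). These solutions have constant Bernoulli function. In that case the first two conditions in \eqref{eq:euler} say that $X$ is {\it geodesible}, the property which defines stable hypersurfaces in symplectic geometry \cite{MP}.

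Much less is known in even dimensions. Ginzburg and Khesin \cite{GK} related four-dimensional steady flows to integrable Hamiltonian systems and found vorticities for which no steady flow exists. On the positive side, Cardona \cite{Ca} observed that his construction applies to an open book whose binding already carries a volume preserving geodesible field, for instance to a four-dimensional open book whose binding consists of tori. This method cannot reach a manifold of nonzero signature, since such a manifold is not an open book \cite{W}. To our knowledge, it has remained open whether $\chi(M)=0$ suffices, even for 4-manifolds. We show:

\medskip

\noindent{\bf Theorem.}
{\it Let $M$ be a closed connected oriented manifold of even dimension with $\chi(M)=0$. If $\dim M=4$, then every vector field without zeros on $M$ is homotopic, through such fields, to an Euler field. If $\dim M\geq 6$ and $M$ has an open book decomposition, then $M$ carries an Euler field. The latter applies whenever $M$ is simply connected with zero signature, and in particular to all simply connected $M$ of dimension $4k+2$.}

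\medskip

Thus in dimension four the answer is the same as in odd dimensions. In dimensions six and higher we do not decide the case of a general manifold without open books, although we shall see that there are Euler fields on manifolds of nonzero signature in every dimension $4k$. Our solutions have non-constant Bernoulli function, and we make no claim about the existence of geodesible fields.

The proof rests on two steps modelled on those used by Macarini and Paternain \cite{MP} to construct stable Ma\~n\'e critical hypersurfaces. They first rearrange a Hamiltonian near one level, recovering convexity by means of an exponential. Then they raise the dimension by adding a kinetic energy term, and stabilize the resulting {\it convex suspension} with a form $f\,\alpha+g\,dt$ whose coefficients are first integrals. Our first step, Lemma \ref{lemma:exp}, uses an exponential and a time change to turn a field which is geodesible along the levels of a first integral into an Euler field. The second, Proposition \ref{prop:susp}, applies the convex suspension to the Bernoulli function. It shows that the binding of an open book need only carry an Euler field, rather than a geodesible one, and this is what makes an induction on the dimension possible.

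The induction starts in dimension four, where we find a function whose critical set consists of circles and put contact forms on all its levels. Here we use Asimov's way of trading handles for round handles \cite{A} and Eliashberg's classification of overtwisted contact structures \cite{E}, a combination which also appears in Vogel's construction of Engel structures \cite{V}. The model near the circles is borrowed from near-symplectic geometry \cite{H}, and the parity count in Lemma \ref{lemma:tangent} is a version of Gompf's count of zero circles (see \cite{Pe}).

\section{Preliminary results}

We begin with the first step.

\begin{Lemma} Let $R$ be a vector field on a closed manifold which preserves a volume form. Suppose there are a 1-form $\lambda$ and smooth functions $\phi$ and $h$ such that
\[\lambda(R)>0,\qquad d\phi(R)=0,\qquad i_Rd\lambda=h\,d\phi.\]
Then the product of $R$ with a suitable positive function is an Euler field.
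\label{lemma:exp}
\end{Lemma}

\begin{proof} Choose a constant $A>0$ so large that $m:=A\lambda(R)-h$ is positive everywhere. Since $d\phi(R)=0$,
\[i_Rd(e^{A\phi}\lambda)=e^{A\phi}\bigl(-A\lambda(R)\,d\phi+h\,d\phi\bigr)=-m\,e^{A\phi}d\phi.\]
If $R$ preserves $\mu$, then $X:=R/m$ satisfies \eqref{eq:euler} with the 1-form $e^{A\phi}\lambda$, the function $e^{A\phi}/A$ and the volume form $m\mu$.
\end{proof}

Recall that an open book decomposition of $M$ consists of a closed submanifold $Z$ of codimension two, the {\it binding}, and a fibration $\psi:M\setminus Z\to S^1$ which equals $\arg w$ on a tubular neighborhood $Z\times\C$, where $w\in\C$. The closure of a fibre is a {\it page}. If $M$ is connected and $Z\neq\emptyset$, the pages are connected.

\begin{Proposition} Suppose that $M$ has an open book decomposition whose binding $Z$ is non-empty and carries an Euler field. Then $M$ carries an Euler field.
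\label{prop:susp}
\end{Proposition}

\begin{proof} Let $X$, $\lambda$, $B$, $\mu$ satisfy \eqref{eq:euler} on $Z$. After multiplying $\lambda$ and $B$ by a small constant and adding a constant to $B$, we may assume that $0<B<1$. On $Z\times\C$ let $J:=|w|^2/2$ and
\[R:=\rho(J)\,X+\partial_\psi,\]
where $\rho=1$ on $[0,3]$ and $\rho=0$ on $[4,\infty)$. This field preserves the smooth volume form $\mu\wedge dJ\wedge d\psi$.

The complement of $\{J<5\}$ in $M$ is the mapping torus of a diffeomorphism of a compact connected manifold, equal to the identity near the boundary. By Moser's theorem we may suppose that this diffeomorphism preserves a volume form which equals $\mu\wedge dJ$ near the boundary. Using its suspension flow, we extend $R$ from $\{J\leq 5\}$ to a volume preserving field on $M$ with $d\psi(R)=1$ outside $Z$.

Consider now the convex suspension
\[\bar B:=B+J,\qquad \bar\lambda:=\lambda+J\,d\psi.\]
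Both are smooth on $Z\times\C$. The compact set $\{\bar B\leq 3\}$ lies in $\{J<3\}$, and on it
\[\bar\lambda(R)>0,\qquad d\bar B(R)=0,\qquad i_Rd\bar\lambda=-dB-dJ=-d\bar B.\]
Take a smooth function $f:\R\to[0,1]$ with $f=1$ on $(-\infty,1]$ and $f=0$ on $[2,\infty)$. Let $g:=1-f$ and
\[\eta:=f(\bar B)\,\bar\lambda+g(\bar B)\,d\psi.\]
Since $\bar B<1$ along $Z$, this form is smooth. It extends to the rest of $M$ as $d\psi$, and $\eta(R)>0$ everywhere. On $\{\bar B\leq 3\}$ we have
\[i_Rd\eta=-\bigl(f(\bar B)+f'(\bar B)\,\bar\lambda(R)+g'(\bar B)\bigr)\,d\bar B,\]
and the coefficient vanishes where $\bar B\geq 2$. Finally let $\phi:=\kappa(\bar B)$, extended to $M$ by a constant, where $\kappa$ is the identity on $(-\infty,2]$ and is constant on $[3,\infty)$. Then $R$, $\eta$ and $\phi$ satisfy the hypotheses of Lemma \ref{lemma:exp}.
\end{proof}

\begin{Remark}{\rm In \cite{MP} the 1-form has to take a constant value on the vector field along each level, so that $f$ and $g$ can be adjusted to make $i_Rd\eta$ vanish. We cannot assume this of $\bar\lambda(R)$. Lemma \ref{lemma:exp} absorbs the error, at the price of a non-constant Bernoulli function.}
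\end{Remark}

We shall use two theorems from the literature. The first is due to Eliashberg \cite{E}; for the relative form see also \cite[Theorems 1.1 and 1.2]{BEM}. Homotopies relative to a closed set are understood to be constant near it.

\begin{Theorem} Let $N$ be an oriented 3-manifold and $F\subset N$ a closed set whose complement is connected, non-empty and relatively compact.
\begin{enumerate}
\item A nowhere zero 1-form which is a positive contact form near $F$ is homotopic relative to $F$, through nowhere zero forms, to a positive contact form which is overtwisted in $N\setminus F$.
\item If two positive contact forms are overtwisted in $N\setminus F$ and homotopic relative to $F$ through nowhere zero forms, then they are homotopic relative to $F$ through contact forms.
\end{enumerate}
\label{thm:ot}
\end{Theorem}

The second is Quinn's open book theorem \cite{Q}, which extends that of Winkelnkemper \cite{W}; see also \cite{R}.

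\begin{Theorem} Let $M$ be a closed connected oriented manifold of dimension $2m\geq 6$. There is an invariant $i(M)$ in a Witt group of $\Z[\pi_1(M)]$ which vanishes if and only if $M$ has an open book decomposition. In that case the page can be chosen to be a handlebody with handles of index at most $m$. The invariant vanishes if $M$ is an oriented boundary over $K(\pi_1(M),1)$, and also if $M$ is simply connected with zero signature.
\label{thm:quinn}
\end{Theorem}

\section{Proof of the theorem}

In the four lemmas that follow, $M$ is a closed connected oriented 4-manifold with $\chi(M)=0$. We first remove a region where everything can be written down explicitly.

Let $(r,\psi,t)$ be cylindrical coordinates on $\R^3\subset S^3$. Let $K:=\{r\leq 1,\ 0\leq t\leq 1\}$ and let $o$ be the centre of $K$. Identify a tubular neighborhood of a contractible circle in $M$ with $S^1\times(S^3\setminus\{o\})$, denote by $\theta$ the coordinate on $S^1$, and set
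\[U:=S^1\times(S^3\setminus\operatorname{int}K),\qquad W:=M\setminus\operatorname{int}U.\]
Near its boundary $W$ looks like $S^1\times K$. Hence it is a connected cobordism between two solid tori, which is a product along its vertical boundary $T^2\times[0,1]$. Note that $\chi(W)=0$ and $\pi_1(W)\cong\pi_1(M)$.

Let $\rho$ be a rotation invariant function on $\R^3$ with compact support which equals $1$ near $K$, and let $k:=2\pi\rho r^2$. Near $U$ we define
\begin{equation}
\phi_0:=\rho t,\quad \lambda_0:=\cos k\,d\theta+\sin k\,d\psi,\quad R_0:=\cos k\,\partial_\theta+\sin k\,\partial_\psi.
\label{eq:modelU}
\end{equation}
These are smooth, and
\begin{equation}
\lambda_0(R_0)=1,\qquad i_{R_0}d\lambda_0=0,\qquad d\phi_0(R_0)=0.
\label{eq:model}
\end{equation}
Moreover, $R_0$ preserves any volume form which is invariant under the rotations in $\theta$ and $\psi$. Near $\partial W$ we have $d\phi_0\wedge\lambda_0\wedge d\lambda_0=4\pi\,dt\wedge d\theta\wedge r\,dr\wedge d\psi$, and we choose the identification above so that this is positive. On the solid tori at both ends of $W$, the contact form $\lambda_0$ has the overtwisted disk $\{\theta=0,\ r^2\leq 1/2\}$.

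We say that a smooth function $\phi:M\to\R$ is {\it admissible} if:
\begin{itemize}
\item $\phi=\phi_0$ near $U$ and $0<\phi<1$ in the interior of $W$;
\item the critical set $C$ of $\phi|_W$ is a non-empty finite union of circles with distinct critical values, contained in a ball in the interior of $W$;
\item each of these circles has a neighborhood with coordinates $(\theta,x,y,z)\in S^1\times\R^3$ in which $\phi=c\pm(x^2+y^2-2z^2)$;
\item the sets $N_t:=(W\setminus C)\cap\phi^{-1}(t)$, $t\in[0,1]$, are connected.
\end{itemize}
We regard these coordinates as part of the data. Near $C$ we put
\[\lambda_0:=d\theta+z(x\,dy-y\,dx),\qquad R_0:=\partial_\theta.\]
Then \eqref{eq:model} holds near $C$ too, with $\phi$ in place of $\phi_0$, and
\begin{equation}
d\phi\wedge\lambda_0\wedge d\lambda_0=\pm2(x^2+y^2+4z^2)\,d\theta\wedge dx\wedge dy\wedge dz.
\label{eq:modelC}
\end{equation}
Changing the sign of $y$ if necessary, we always arrange that this is positive off $C$. In particular we are free to choose the direction of $\theta$ on each circle.

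A vector field $Y$ on $M$ is {\it ascending} for $\phi$ if $Y=R_0$ on $U\cup C$ and $d\phi(Y)>0$ elsewhere. Such fields exist: add a cut-off of $R_0$ to $b\nabla\phi$, where $b\geq0$ vanishes exactly on $U$. They have no zeros and form a convex set, so they determine a homotopy class.

We use a metric which is Euclidean in the coordinates above near $C$. Over a ball we identify $TM$ with the quaternions $\HH$, preserving the metric and the orientation. Near $C$ the fields $\partial_\theta$ and $\nabla\phi$ are orthogonal, so
\[\sigma_0:=\partial_\theta\cdot\overline{\nabla\phi}\]
takes values in $\operatorname{Im}\HH=\R^3$. It vanishes transversally along $C$, and therefore gives a framing of $C$.

\begin{Lemma} With this framing, each component of $C$ represents the non-trivial element of $\pi_4(S^3)=\Z/2$.
\label{lemma:frame}
\end{Lemma}

\begin{proof} Write $\tau=\partial_\theta$. The derivative of $\sigma_0$ on the normal bundle is $n\mapsto\tau\,\overline{Hn}$, where $H=\pm2\operatorname{diag}(1,1,-2)$. We can deform $H$ through invertible matrices to plus or minus the identity, and $\tau\bar n=-n\bar\tau$ when $n$ is orthogonal to $\tau$. Thus the framing is homotopic to $\pm(\mathbf i\tau,\mathbf j\tau,\mathbf k\tau)$. The loop of frames $(\tau,\mathbf i\tau,\mathbf j\tau,\mathbf k\tau)$ factors through $S^3$ and so it is contractible. For a circle bounding a framed disk the corresponding loop is not contractible, because the tangent vector turns once. Hence we have the other framing.
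\end{proof}

\begin{Lemma} Let $Y$ be a vector field without zeros on $M$ and let $d\in\Z$. There is an admissible function whose ascending fields are homotopic to $Y$ and whose number of critical circles is congruent to $d$ modulo 2.
\label{lemma:round}
\end{Lemma}

\begin{proof} We start by arranging the critical points of a Morse function in pairs; for the facts from Morse theory see \cite{Mi}. Since $W$ is connected and both its ends are non-empty, there is a Morse function $u:W\to[0,1]$, equal to $t$ near $\partial W$, with no critical points of index 0 or 4, and whose critical values are distinct and ordered by index. If $c_j$ is the number of critical points of index $j$, then $c_2=c_1+c_3$. Adding a cancelling pair, we may suppose that $c_1\geq1$. We call these critical points {\it old}. Every regular level between the points of index 1 and those of index 3 has fundamental group surjecting onto $\pi_1(W)$, because $W$ is obtained from it by attaching handles of index at least two on both sides.

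Near the vertical boundary there are as many disjoint tubes $D^3\times[0,1]$ with $u=t$ as we wish. In such a tube we can create two new critical points of indices $j$ and $j+1$, $j\in\{1,2\}$, with any prescribed values $a<b$ in $(0,1)$: create a cancelling pair, then lower the first point and raise the second. Match the $c_3$ lowest old points of index 2 with the old points of index 3, and for each match create a pair of indices $(1,2)$ with the same two values. Match the other $c_1$ old points of index 2 with the old points of index 1, and for each match create a pair of indices $(2,3)$ with the same two values. Now each critical level contains exactly two critical points, of indices $(1,2)$ or $(2,3)$, and all levels of the first kind lie below those of the second.

If the number of critical levels does not have the parity of $d$, consider the lowest one, with value $c$. Move its point of index 2 down to a nearby value $c'<c$ and create a pair of indices $(1,2)$ with values $c'$ and $c$. This adds one level of the first kind. We keep the name $u$ for the final function. All its points of index 1 lie below all those of index 3, so its regular levels are connected. The same is true of the regular part of each critical level, which is diffeomorphic to a neighboring level with a knot and two points removed.

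Next we replace each pair by a circle, following Asimov \cite{A}. Let $p$ and $q$ be the critical points on a level $u^{-1}(c)$. Changing the sign of $u$ if necessary, we may suppose that their indices are 1 and 2. Join them by an embedded arc $a$ in this level. In $u^{-1}[c-\epsilon,c+\epsilon]$, take thin standard handles around $p$ and $q$, together with the gradient lines through a thin neighborhood of the rest of $a$. Their union is a ball $Q$. As a cobordism, its lower end is the disjoint union of a solid torus $T$ and a 3-ball $D^3$. It consists of a 1-handle joining $T$ to $D^3$ and a 2-handle attached along the core of $T$ with some framing.

Compare this with the round handle $S^1\times[-1,1]\times D^2$, attached along the same framed core of $T$ and along a 0-framed unknot in $D^3$. Cutting $S^1$ into two intervals splits the round handle into a 1-handle joining $T$ to $D^3$ and a 2-handle attached along the connected sum of the two knots. This sum is isotopic to the framed core of $T$. So the two cobordisms are diffeomorphic, and we can change $u$ in the interior of $Q$ to a function whose only critical points there form one circle with the normal form $c+x^2+y^2-2z^2$. Doing this on every critical level, and extending by $\phi_0$, we obtain an admissible function $\phi$. Indeed, the balls $Q$ are disjoint and hence lie in a single ball, and the sets $N_t$ are connected for the same reason as before.

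It remains to adjust the homotopy class. Two fields without zeros have a primary difference in $H^3(M;\Z)\cong H_1(M;\Z)$. In general position it is represented by the oriented curve along which they point in opposite directions. Let $Y_u$ be a field which equals $R_0$ on $U$ and is gradient-like for $u$ in the interior of $W$. The closure of the set where $Y_u$ is opposite to a generic $Y$ is a 1-chain $\Gamma$, whose boundary consists of the critical points of $u$ counted with their Poincar\'e--Hopf signs. We can choose an ascending field $Y_+$ for $\phi$ which agrees with $Y_u$ outside the balls $Q$. Its curve differs from $\Gamma$ by a chain inside these balls, and in each ball this chain is homologous to $\pm a$. Thus the primary difference of $Y_+$ and $Y$ is
\[\Bigl[\Gamma+\sum\pm a\Bigr]\in H_1(M;\Z),\]
where the sum runs over the chosen arcs. On a level containing an old point of index 2, the fundamental group of the regular part still surjects onto $\pi_1(M)$: we have only changed the level inside some 3-balls and removed a knot. Adding a suitable loop to the arc on this level, we make the primary difference vanish.

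After a homotopy, $Y$ then agrees with $Y_+$ outside one of the balls $Q$, and there the two fields differ by an element of $\pi_4(S^3)$. Let $C_1$ be the critical circle in $Q$. We may suppose that $Y_+=\nabla\phi+\beta\,\partial_\theta$ in a small tube around $C_1$, where the cut-off function $\beta$ equals 1 near $C_1$. Replacing $\beta$ by $-\beta$ gives a field $Y_-$ which is ascending for the opposite direction of $\theta$ on $C_1$. The fields $Y_\pm$ are opposite exactly along $C_1$, and near it
\[\operatorname{Im}\bigl(Y_-\overline{Y_+}\bigr)=-2\sigma_0.\]
By Lemma \ref{lemma:frame} they differ by the non-trivial element of $\pi_4(S^3)$. Hence one of them is homotopic to $Y$.
\end{proof}

The reason for controlling the parity is the following.

\begin{Lemma} There is an integer $d$ with this property: if the number of critical circles of an admissible function $\phi$ is congruent to $d$ modulo 2, then there is a vector field without zeros on $M$ which annihilates $d\phi$ and equals $R_0$ near $U\cup C$.
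\label{lemma:tangent}
\end{Lemma}

\begin{proof} Let $\Lambda$ be the rank three bundle of self-dual skew endomorphisms of $TM$. Its isomorphism class does not depend on the metric, and over a ball it is $\operatorname{Im}\HH$ acting by left multiplication. If $v\neq0$, then $\sigma\mapsto\sigma v$ is an isomorphism from the fibre of $\Lambda$ onto $v^\perp$. Near $\partial W$ define a nowhere zero section $\sigma_0$ by $\sigma_0\nabla t=R_0$. Near $C$ we already have $\sigma_0\nabla\phi=|\nabla\phi|^2\partial_\theta$. It is therefore enough to extend $\sigma_0$ to a section $\sigma$ over $W$ which vanishes only on $C$: we then rescale $\sigma\nabla\phi$ near $C$ and extend it over $U$ by $R_0$.

Forget $\phi$ for the moment. The first obstruction to extending $\sigma_0$ from $\partial W$ to $W$ without zeros lies in
\[H^3(W,\partial W;\Z)\cong H_1(W;\Z)\cong H_1(M;\Z).\]
To compute it, extend $\sigma_0$ generically to all of $M$. The zeros in $W$ represent the obstruction, the zeros in $U$ are null-homologous in $M$, and together they represent the Euler class of $\Lambda$. This class is the integral Bockstein of $w_2(\Lambda)=w_2(M)$, which vanishes for a closed oriented 4-manifold \cite{HH}. So $\sigma_0$ extends without zeros to the complement of one interior point of $W$. Let $d\in\pi_3(S^2)=\Z$ be the index at this point, which an isotopy can move anywhere in the interior.

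Now let $\phi$ be as in the statement and let $D\subset\operatorname{int}W$ be a ball with $C$ in its interior. We have a nowhere zero section outside $D$ whose restriction to $\partial D$ has Hopf invariant $d$. Since $H^3(D,C;\Z)=H^4(D,C;\Z)=0$, the section $\sigma_0$ near $C$ extends to $D$ with no further zeros. Let $d'$ be the Hopf invariant of this extension on $\partial D$. The suspension of the boundary map is the element of $\pi_4(S^3)$ represented by the framed zero set. By Lemma \ref{lemma:frame}, $d'$ has the parity of the number of circles, so $d-d'$ is even.

On the boundary $S^1\times S^2$ of a small tube around one circle, the map $\sigma_0/|\sigma_0|$ has degree $\pm1$ on the factor $S^2$. By Pontryagin's classification of maps from a 3-complex to $S^2$ \cite{Po}, the homotopy class of such a map is unchanged if we alter it in a ball by an even element of $\pi_3(S^2)$. Hence we can modify the section in a collar of the tube, keeping its boundary values, so that it acquires one isolated zero of any prescribed even index. Pushing this zero out through $\partial D$ changes $d'$ by any even number we wish. We make $d'=d$ and glue the two sections.
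\end{proof}

\begin{Lemma} Let $\phi$ be admissible and suppose that there is a vector field as in Lemma \ref{lemma:tangent}. Then there is a 1-form $\lambda$ on $M$, equal to $\lambda_0$ near $U\cup C$, such that $d\phi\wedge\lambda\wedge d\lambda>0$ on $W\setminus C$.
\label{lemma:contact}
\end{Lemma}

\begin{proof} Choose a 1-form which is positive on the given field and equals $\lambda_0$ near $U\cup C$. Its restrictions $\eta_t$ to the levels $N_t$ have no zeros. We orient the levels by means of $d\phi$. Then the $\eta_t$ are positive contact forms near $\partial W\cup C$, and they are overtwisted contact forms on all of $N_t$ for $t$ close to $0$ or $1$.

Let $c$ be a critical value. Apply item 1 of Theorem \ref{thm:ot} to $N_c$, taking for $F$ a small closed collar of its boundary and of its ends at $C$. We get a homotopy $\eta^s$, $s\in[0,1]$, from $\eta_c$ to an overtwisted contact form, which is constant outside a compact subset of the interior of $N_c$. Near this compact set, identify the neighboring levels with $N_c$ and replace $\eta_t$ by
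\[\eta_t+\eta^{s(t)}-\eta_c,\]
where $s(t)$ equals 1 near $c$ and has support very close to $c$. The new forms have no zeros. For $t$ near $c$ they are contact forms on all of $N_t$, and they are overtwisted by Gray's theorem.

Having done this for every critical value, we are left with finitely many closed intervals of regular values. Over each of them $W$ is a product $N\times[t_1,t_2]$, and we may choose the product structure so that $\eta_t$ is independent of $t$ near $\partial N$. Thus $\eta_t$ is a homotopy, relative to a collar of $\partial N$, between two overtwisted contact forms on the connected manifold $N$. By item 2 of Theorem \ref{thm:ot} we can replace it by a path of contact forms, and since the contact condition is open we can smooth the family at $t_1$ and $t_2$.

We now have a smooth family of positive contact forms on the levels which agrees with $\lambda_0$ near $\partial W\cup C$. Any 1-form $\lambda$ which restricts to this family and equals $\lambda_0$ near $U\cup C$ proves the lemma.
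\end{proof}

\noindent{\it Proof of the theorem.} Suppose first that $\dim M=4$ and let $Y$ be a vector field without zeros. Take $d$ from Lemma \ref{lemma:tangent}, then $\phi$ from Lemma \ref{lemma:round}, and then $\lambda$ from Lemma \ref{lemma:contact}. On $W\setminus C$ let $R$ be the field which on each level is the Reeb field of $\lambda$. By \eqref{eq:model} it equals $R_0$ near $\partial W\cup C$, so it extends smoothly to $M$ with
\[\lambda(R)=1,\qquad d\phi(R)=0.\]
The form $i_Rd\lambda$ vanishes near $U\cup C$, and on $W\setminus C$ it vanishes on $\ker d\phi$. Hence $i_Rd\lambda=h\,d\phi$ for a smooth function $h$ on $M$.

Let us check that $R$ preserves a volume form. The 4-form $\mu:=d\phi\wedge\lambda\wedge d\lambda$ is positive on $W\setminus C$, and it is invariant because
\[i_R\mu=-d\phi\wedge d\lambda\]
is closed. Near $C$ we have $R=\partial_\theta$. In view of \eqref{eq:modelC}, we make $\mu$ positive there by adding a non-negative form which is independent of $\theta$ and is supported near $C$. Near $\partial W$ the form $\mu$ is invariant under the rotations in $\theta$ and $\psi$. We extend it from $W$ to a volume form on $U$ with the same symmetry, and this is preserved by the field $R_0$ in \eqref{eq:modelU}.

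By Lemma \ref{lemma:exp}, a positive multiple of $R$ is an Euler field. If $Y_\phi$ is ascending for $\phi$, the fields $(1-s)R+sY_\phi$, $s\in(0,1]$, are ascending too. Therefore $R$ is homotopic to $Y_\phi$, and hence to $Y$. This proves the statement in dimension four.

Suppose now that $\dim M=2m\geq6$, that $\chi(M)=0$ and that $M$ has an open book decomposition. We argue by induction on $m$. By Theorem \ref{thm:quinn} we may assume that the page $P$ has only handles of index at most $m$. Since $\dim P=2m-1$, the binding $Z=\partial P$ is non-empty and $P$ is obtained from it by attaching handles of index at least $m-1\geq2$. In particular $Z$ is connected. The complement of a tubular neighborhood of $Z$ fibres over the circle, and so does its boundary, whence
\[\chi(Z)=\chi(M)=0.\]
If $m=3$, then $Z$ carries an Euler field by the first part. If $m\geq4$, the handles just mentioned have index at least three, so $\pi_1(Z)\cong\pi_1(P)$ and $Z$ bounds $P$ over $K(\pi_1(Z),1)$. By Theorem \ref{thm:quinn}, $Z$ has an open book decomposition, and by induction it carries an Euler field. In both cases Proposition \ref{prop:susp} gives an Euler field on $M$. The last assertion of the theorem follows from the last assertion of Theorem \ref{thm:quinn}.

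\qed

\subsection{An application to manifolds without open books} Consider
\[M_0:=\C P^2\,\#\,\C P^2\,\#\,(S^1\times S^3)\,\#\,(S^1\times S^3).\]
Its Euler characteristic is zero and its signature is two. Thus it has no open book decomposition, and in particular it does not fibre over the circle. Nevertheless, the theorem provides an Euler field on $M_0$ in every homotopy class. To get examples in higher dimensions we use:

\medskip

\noindent{\bf Claim.} Let $\pi:E\to M$ be a fibre bundle of closed oriented manifolds with connected fibre. If $M$ carries an Euler field, so does $E$.

\medskip

By the Claim, any such bundle over a 4-manifold with zero Euler characteristic carries an Euler field. This includes $M_0\times\C P^{2k-2}$, which has dimension $4k$ and signature two. So the signature is not an obstruction in any dimension, and the open book hypothesis in the theorem is not a necessary condition.

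To prove the Claim, let $X$, $\lambda$, $B$, $\mu$ satisfy \eqref{eq:euler} on $M$. Choose a volume form $\bar\mu$ on $E$ whose integral along the fibres is $\mu$, and any lift $\bar X$ of $X$. Integration along the fibres sends $L_{\bar X}\bar\mu$ to $L_X\mu=0$, so the divergence of $\bar X$ has zero mean on every fibre. Solving the Poisson equation on each fibre, we find a smooth vertical field $V$ with the same divergence. Then $\bar X-V$ satisfies \eqref{eq:euler} with $\pi^*\lambda$, $B\circ\pi$ and $\bar\mu$.

\end{document}
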